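\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,esint,geometry,hyperref}
\title[Maximal functions on metric spaces]{Endpoint variation estimates for maximal functions on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\begin{abstract}
We study the endpoint regularity problem for maximal functions on complete doubling metric spaces with a $1$-Poincar\'e inequality. On every such space, the nontangential maximal operators of large aperture satisfy the variation inequality on average over the aperture. On geodesic spaces all apertures greater than one are allowed. This produces a maximal operator, pointwise comparable to that of Hardy and Littlewood, which sends $BV$ functions to Newtonian functions with integrable upper gradient. Counterexamples show that the centered operator, the uncentered operator, every operator of fixed aperture and the discrete maximal operator can all fail the inequality.
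\end{abstract}
\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space. The Hardy--Littlewood maximal function of $f\in L^1_\loc(X)$ and its uncentered version are
\[
Mf(x)=\sup_{r>0}u(x,r),\qquad \tilde Mf(x)=\sup_{d(x,y)<r}u(y,r),\qquad\text{where } u(y,r)=\fint_{B(y,r)}|f|\dd\mu .
\]
If $\mu$ is doubling, both operators are bounded on $L^p$ for $p>1$ and are of weak type $(1,1)$.

Kinnunen \cite{Ki} proved that $M$ is also bounded on $W^{1,p}(\R^n)$ for $p>1$. Haj\l asz and Onninen \cite{HO} asked whether the inequality $\|\nabla Mf\|_1\le C\|\nabla f\|_1$ survives at the endpoint. On the line, it is due to Tanaka \cite{Ta} for $\tilde M$ and to Kurka \cite{Ku} for $M$. Aldaz and P\'erez L\'azaro \cite{AP} showed that $\tilde M$ does not increase the variation, and that it turns $BV$ functions into absolutely continuous ones. Ramos \cite{Ra} obtained the constant one for the \emph{nontangential} operators
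\[
M^\alpha f(x)=\sup_{d(x,y)<\alpha r}u(y,r)
\]
on the line, for all apertures $\alpha\ge\frac13$. Here $M^1=\tilde M$, and we put $M^0=M$.

In higher dimensions, Weigt treated $\tilde M$ on characteristic functions \cite{W1}, the dyadic operator \cite{W2} and the uncentered operator over cubes \cite{W3}. The centered problem was solved in 2026, in the plane by OpenAI \cite{OA} and in all dimensions by Long \cite{Lo}. All these proofs use Euclidean geometry.

The natural metric setting for the problem is that of \emph{PI spaces}, by which we mean complete spaces with a doubling measure and a $1$-Poincar\'e inequality. Examples are Carnot groups, complete manifolds of nonnegative Ricci curvature, and $\R^n$ with an $A_1$ weight. In metric spaces the choice of the operator is part of the problem, since Buckley \cite{Bu} found a doubling space on which $Mf$ is discontinuous for a Lipschitz $f$. Kinnunen and Latvala \cite{KL} therefore introduced a \emph{discrete} maximal operator $M^*$, built from partitions of unity and pointwise comparable to $M$. It is bounded on Haj\l asz and Newtonian spaces for $p>1$ \cite{KL,AK}. For $p=1$ there are estimates in the Haj\l asz space $M^{1,1}$ \cite{KT}, which is smaller than $W^{1,1}$ already on $\R^n$, and capacitary estimates \cite{KKST}.

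These works leave open the metric form of the question of Haj\l asz and Onninen. \emph{Does the variation inequality hold on every PI space for $M$, $\tilde M$ or $M^*$? If not, does it hold for some other maximal operator comparable to $M$?} We know of no earlier answer. We show that it is negative for the first question and positive for the second.

Let $\|Df\|$ be the variation measure of $f$, and let $\Lambda\ge1$ be the dilation factor in the Poincar\'e inequality. On geodesic spaces one can take $\Lambda=1$. Our main estimate is the following.

\begin{theorem}\label{average}
Let $X$ be a PI space and let $\Lambda<a<b<\infty$. Then every $f\in BV(X)$ satisfies
\begin{equation}\label{main}
\int_a^b\|DM^\alpha f\|(X)\dd\alpha\le C\|Df\|(X),
\end{equation}
where $C$ depends only on $a$, $b$ and the doubling and Poincar\'e constants. In particular, $M^\alpha f$ has finite variation for almost every $\alpha>\Lambda$.
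\end{theorem}

The proof adapts the \emph{attachment} argument of \cite{Ra}, which in turn develops that of \cite{AP}. An average $u(y,r)$ bounds $M^\alpha f$ from below on the whole \emph{shadow} $B(y,\alpha r)$. Ramos observed that a local maximum is therefore a plateau, and that for large $\alpha$ the plateau is wide enough to contain a point where $M^\alpha f=|f|$. Counting local maxima no longer controls the variation in our setting, so we prove a version for level sets (Lemma \ref{attach}). Where the averages at scale $r$ cross a level $t$, a nearby shadow contains a definite amount of the perimeter of $\{|f|>t\}$. Shadows lie inside $\{M^af>t\}$, and this prevents the same perimeter from being used at many scales.

The statement fails for some levels, because an average can be dominated by a very thin set. We show that these levels have summable measure. The use of the coarea formula and the separation of high and low densities follow Weigt \cite{W1,W2,W3}. Our treatment of thin sets rests on a minimization problem of Barozzi, Gonzalez and Tamanini \cite{BGT}.

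The integral in \eqref{main} cannot be removed, even in dimension one.

\begin{theorem}\label{fixed}
There is a weight $w$ on $X=[0,\infty)$ such that $(X,|\cdot|,w\dd x)$ is a geodesic PI space and, for every $\alpha\ge0$,
\[
\sup_f\frac{\|DM^\alpha f\|(X)}{\|Df\|(X)}=\infty .
\]
The supremum is over nonzero Lipschitz functions of compact support. In particular, the variation inequality fails for $M$ and for $\tilde M$.
\end{theorem}

These two results suggest the operator
\[
\M f(x)=\frac1{b-a}\int_a^bM^\alpha f(x)\dd\alpha .
\]
Like $M$, it is sublinear and monotone in $|f|$, and $\M(|f|+c)=\M f+c$ for constants $c\ge0$. Moreover $Mf\le\M f\le CMf$ everywhere. It satisfies the endpoint inequality, and it has the regularizing property found on the line in \cite{AP}.

\begin{theorem}\label{sobolev}
Let $X$ be a PI space and let $\Lambda<a<b<\infty$. If $f\in BV(X)$, then $\M f\in N^{1,1}_\loc(X)$, and $\M f$ has a $1$-weak upper gradient $G$ with
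\[
\int_XG\dd\mu\le C\|Df\|(X).
\]
The constant has the same dependence as in Theorem \ref{average}. In particular, $\|G\|_1\le C\|g\|_1$ if $f\in N^{1,1}(X)$ has upper gradient $g$.
\end{theorem}

The bounds for $M^*$ with $p>1$ hold for all the coverings and partitions of unity admitted in its definition, which we recall in Section \ref{discsec}. This is false for $p=1$.

\begin{theorem}\label{discrete}
On $\R$ with Lebesgue measure there are admissible coverings and partitions of unity, and Lipschitz functions $f_j$ of compact support, such that $\|Df_j\|(\R)=2$ and $\|DM^*f_j\|(\R)\to\infty$.
\end{theorem}

\section{Basic definitions and properties}

Balls are open and come with a center and a radius, and $\lambda B(x,r)=B(x,\lambda r)$. For a locally Lipschitz function $v$ we write $\Lip v(x)=\limsup_{y\to x}|v(y)-v(x)|/d(x,y)$.

A \emph{PI space} is a complete metric space with more than one point and with a Borel regular measure $\mu$ such that
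\[
0<\mu(2B)\le C_D\,\mu(B)<\infty,\qquad \fint_B|v-v_B|\dd\mu\le C_P\,r\fint_{\Lambda B}\Lip v\dd\mu
\]
for all balls $B$ of radius $r$ and all locally Lipschitz $v$. Here $v_B$ is the mean of $v$ on $B$. In such a space closed balls are compact and the Lebesgue differentiation theorem holds. We refer to \cite{BB} for these facts, for the choice $\Lambda=1$ on geodesic spaces, and for upper gradients. The space $N^{1,1}$ consists of the integrable functions with an integrable upper gradient.

Following Miranda \cite{Mi}, for $v\in L^1_\loc(X)$ and an open set $V$ we put
\[
\|Dv\|(V)=\inf\Big\{\liminf_{i\to\infty}\int_V\Lip v_i\dd\mu:\ v_i\text{ locally Lipschitz},\ v_i\to v\text{ in }L^1_\loc(V)\Big\}.
\]
If $\|Dv\|(X)<\infty$, this extends to a finite Borel measure. The space $BV(X)$ consists of the integrable functions with $\|Dv\|(X)<\infty$. It contains $N^{1,1}(X)$, and $\|Dv\|(X)\le C\|g\|_1$ for each upper gradient $g$ of $v\in N^{1,1}(X)$. We write $\Per(E,V)=\|D\chi_E\|(V)$ and $\Per(E)=\Per(E,X)$.

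We use the following standard facts; see \cite{Mi} and \cite[Sections 2 and 3]{HKLL}.
\begin{enumerate}
\item[(a)] The variation $\|Dv\|(V)$ is lower semicontinuous under $L^1_\loc$ convergence. A sequence of sets with bounded perimeters has a subsequence converging in $L^1_\loc$.
\item[(b)] \emph{Coarea formula:} $\|Dv\|(X)=\int_\R\Per(\{v>t\})\dd t$.
\item[(c)] \emph{Relative isoperimetric inequality:} if $B$ has radius $r$, then
\[
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le 2C_P\,r\Per(E,\Lambda B).
\]
\item[(d)] \emph{Leibniz rule} (see also \cite{HKLS}): if $\Per(E)<\infty$ and $\varphi:X\to[0,1]$ is Lipschitz, then
\[
\|D(\varphi\chi_E)\|(X)\le\int_X\varphi\dd\|D\chi_E\|+\int_E\Lip\varphi\dd\mu .
\]
\item[(e)] \emph{Sobolev embedding:} $BV(X)\subset L^p_\loc(X)$ for some $p>1$.
\end{enumerate}
By doubling, $M^\alpha f\le C_\alpha Mf$. Hence (e) and the maximal theorem give $M^\alpha f\in L^1_\loc(X)$ for $f\in BV(X)$. By (a), the variations and perimeters that we integrate are Borel functions of their parameters.

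We also need a well-known connectivity property, whose short proof we include.

\begin{lemm}\label{chain}
Let $B=B(x,R)$, $y\in B$ and $\sigma>0$. Then $x$ and $y$ are joined by a finite chain of points of $\Lambda B$ in which consecutive points are at distance less than $\sigma$.
\end{lemm}

\begin{proof}
Let $S$ be the set of points of $\Lambda B$ joined to $x$ by such a chain, and let $v=\min\{1,\dist(\cdot,S)/\sigma\}$. Then $v=0$ on $S$ and $v=1$ on $\Lambda B\setminus S$, so $\Lip v=0$ on $\Lambda B$. By the Poincar\'e inequality and continuity, $v$ is constant on $B$. Thus $v(y)=v(x)=0$ and $y\in S$.
\end{proof}

Except in the counterexamples, $A\lesssim A'$ means $A\le CA'$ with $C$ depending only on $a,b,C_D,C_P,\Lambda$.

\section{Proof of Theorems \ref{average} and \ref{fixed}}

Fix $\Lambda<a<b$ and $f\in BV(X)$. Since $\|D|f|\|(X)\le\|Df\|(X)$, we assume $f\ge0$. We write $E_t=\{f>t\}$.

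\subsection{Thin parts of a set of finite perimeter}
For a constant $c_0\in(0,1)$, the \emph{thin part} of a Borel set $F$ at scale $r$ is
\[
T_r(F)=\{z\in F:\ \mu(F\cap B(z,r))\le c_0\,\mu(B(z,r))\}.
\]
If $c_0$ is small, the perimeter controls the thin parts at all scales together.

\begin{lemm}\label{thin}
There is $c_0=c_0(C_D,C_P,\Lambda)>0$ such that, if $\Per(F)<\infty$, $q>1$ and $r_m=r_0q^m$ with $r_0>0$, then
\[
\sum_{m\in\Z}\frac{\mu(T_{r_m}(F))}{r_m}\le\frac q{q-1}\Per(F).
\]
\end{lemm}

\begin{proof}
As in \cite{BGT}, consider for $r>0$ the problem
\[
e(r)=\inf_{H\subset F}\Big\{\Per(H)+\frac1r\,\mu(F\setminus H)\Big\}.
\]
Clearly $0\le e(r)\le\Per(F)$. By (a) and Fatou's lemma there is a minimizer $H_r$. Using $H_{r_m}$ as a competitor for $e(r_{m+1})$ gives
\[
\Big(1-\frac1q\Big)\frac{\mu(F\setminus H_{r_m})}{r_m}\le e(r_m)-e(r_{m+1}).
\]
The right-hand sides telescope. It therefore suffices to show that $T_r(F)$ contains no density point of $H=H_r$.

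By (b) and the layer cake formula, $\|Dv\|(X)+r^{-1}\int(\chi_F-v)\dd\mu\ge e(r)$ whenever $0\le v\le\chi_F$. Take $v=(1-\varphi)\chi_H$, with $\varphi:X\to[0,1]$ Lipschitz and of bounded support. Then (d) yields
\begin{equation}\label{minimal}
\int_X\varphi\dd\|D\chi_H\|\le\int_H\Big(\Lip\varphi+\frac\varphi r\Big)\dd\mu .
\end{equation}

Suppose that $z\in T_r(F)$ is a density point of $H$. The density of $H$ in $B(z,4^{-j}r)$ is at most $c_0$ for $j=0$, and it tends to $1$ as $j\to\infty$. Let $j$ be the last index for which it is at most $c_0$. Put $\rho=4^{-j}r$ and $V=\mu(H\cap B(z,\rho/4))$. Then
\[
V>c_0\,\mu(B(z,\rho/4))\ge C_D^{-2}\mu(H\cap B(z,\rho)).
\]
Choose a $4/\rho$-Lipschitz $\varphi$ that equals $1$ on $B(z,\rho/2)$ and vanishes outside $B(z,3\rho/4)$. Since $\rho\le r$, \eqref{minimal} gives
\[
\Per(H,B(z,\rho/2))\le 5C_D^2V/\rho .
\]

For $\delta\le1/(4\Lambda)$, cover $B(z,\rho/4)$ by the balls $B_i$ of radius $\delta\rho$ centered on a maximal $\delta\rho$-separated subset of $B(z,\rho/4)$. The balls $\Lambda B_i$ lie in $B(z,\rho/2)$, and their overlap is at most $N=N(C_D,\Lambda)$. If $c_0$ is small in terms of $\delta$ and $C_D$, then
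\[
\mu(H\cap B_i)\le c_0\,\mu(B(z,\rho))\le\tfrac12\mu(B_i).
\]
Hence (c) gives
\[
V\le\sum_i\mu(H\cap B_i)\le2C_PN\delta\rho\Per(H,B(z,\rho/2))\le10\,C_PC_D^2N\delta\,V .
\]
As $V>0$, this is a contradiction once we choose $\delta<(10\,C_PC_D^2N)^{-1}$ and then $c_0$.
\end{proof}

\subsection{Analysis of level crossings for $M^a$, $a>\Lambda$}
Choose $0<\eps\le\frac14$ with
\begin{equation}\label{eps}
\Lambda(1+4\eps)+2\eps\le a .
\end{equation}
Let $s_m=(1+\eps)^m$, and say that a radius $r$ has \emph{generation} $m$ if $s_m\le r<s_{m+1}$. For each $m\in\Z$ take a maximal $\eps s_m$-separated set $Z_m\subset X$. With $z\in Z_m$ we associate the balls
\[
Q=B(z,(1+3\eps)s_m),\qquad Q^*=B(z,(1+4\eps)s_m).
\]
We call $Q$ a \emph{cell} of generation $m(Q)=m$, and write $z_Q=z$ and $s_Q=s_m$. There are countably many cells. By doubling, any fixed dilates of the cells of one generation have bounded overlap.

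Fix $c_1\in(0,\frac12)$, depending only on $c_0,\eps,C_D$, such that $c_1\mu(Q^*)\le c_0\mu(B(x,\eps s_Q))$ for all cells $Q$ and all $x\in Q$. These balls $B(x,\eps s_Q)$ lie in $Q^*$, so
\begin{equation}\label{thincell}
\mu(F\cap Q^*)\le c_1\mu(Q^*)\quad\Longrightarrow\quad F\cap Q\subset T_{\eps s_Q}(F).
\end{equation}
Define the lower and upper quantiles of $f$ near $Q$ by
\[
L_Q=\sup\{t:\mu(Q^*\setminus E_t)\le c_1\mu(Q^*)\},\qquad
U_Q=\inf\{t:\mu(Q^*\cap E_t)\le c_1\mu(Q^*)\}.
\]
Then $0\le L_Q\le U_Q<\infty$. Put
\[
\eta_Q=C_D^2\fint_Q\big((f-U_Q)_++(L_Q-f)_+\big)\dd\mu,\qquad
J_Q=[L_Q-\eta_Q,L_Q]\cup[U_Q,U_Q+\eta_Q].
\]
If $B(y,r)\subset Q$ and $r\ge s_Q$, then $Q\subset B(y,4r)$, and so $\mu(Q)\le C_D^2\mu(B(y,r))$. It follows that
\begin{equation}\label{range}
L_Q-\eta_Q\le u(y,r)\le U_Q+\eta_Q\qquad\text{whenever }B(y,r)\subset Q,\ r\ge s_Q .
\end{equation}
The levels in $J_Q$ are the exceptional ones mentioned in the introduction.

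\begin{lemm}\label{exceptional}
The function
\[
\Psi(t)=\Per(E_t)+\sum_{Q:\,t\in J_Q}\frac{\mu(Q)}{s_Q}
\]
satisfies $\int_\R\Psi(t)\dd t\lesssim\|Df\|(X)$.
\end{lemm}

\begin{proof}
We have $|J_Q|\le2\eta_Q$. By (b), it is enough to bound
\[
\sum_Q\frac{\mu(Q)\eta_Q}{s_Q}=C_D^2\int_\R\Big(\sum_{Q:\,t>U_Q}\frac{\mu(Q\cap E_t)}{s_Q}+\sum_{Q:\,t<L_Q}\frac{\mu(Q\setminus E_t)}{s_Q}\Big)\dd t .
\]
By \eqref{thincell} and bounded overlap, the integrand is at most a constant times
\[
\sum_{m\in\Z}\frac{\mu(T_{\eps s_m}(E_t))+\mu(T_{\eps s_m}(X\setminus E_t))}{s_m}.
\]
This is $\lesssim\Per(E_t)$ by Lemma \ref{thin}. Another application of (b) ends the proof.
\end{proof}

For $n\in\Z\cup\{-\infty\}$, let $M_n^\alpha f$ be defined like $M^\alpha f$ but using only radii $r\ge s_n$, where $s_{-\infty}=0$. For $t>0$ put
\[
\Omega_{n,t}=\{M^a_nf>t\}=\bigcup_{r\ge s_n,\ u(y,r)>t}B(y,ar),\qquad D_{n,t}=\dist(\cdot,X\setminus\Omega_{n,t}),
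\]
with $D_{n,t}=\infty$ if $\Omega_{n,t}=X$. We omit the index $n$ when $n=-\infty$. Set
\[
b'=b+10a,\qquad K=a+2\Lambda b' .
\]
Let $\W_n(t)$ be the family of cells $Q$ with $m(Q)\ge n$ such that either $t\in J_Q$, or
\begin{equation}\label{attached}
L_Q<t<U_Q\qquad\text{and}\qquad\eps s_Q\le D_{n,t}\le Ks_Q\ \text{ on }\Lambda Q^* .
\end{equation}
Since $D_{n,t}$ is monotone in $t$, the set $\{t>0:Q\in\W_n(t)\}$ is a union of at most three intervals. It is contained in $(0,U_Q+\eta_Q]$.

The first condition in \eqref{attached} forces the boundary of $E_t$ to pass through $\Lambda Q^*$. The second says that $\Lambda Q^*$ is a ball of Whitney type in $\Omega_{n,t}$.

\begin{lemm}[Attachment Lemma]\label{attach}
Let $x\notin\Omega_{n,t}$. Suppose that $u(y,r)>t$ and $d(x,y)<b'r$, where $r$ has generation $m\ge n$. Then there is a cell $Q\in\W_n(t)$ of generation $m$ with $d(x,z_Q)<Ks_m$.
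\end{lemm}

\begin{proof}
Since $x\notin\Omega_{n,t}$, we have $u(x,r)\le t$. Lemma \ref{chain} joins $y$ to $x$ inside $B(x,\Lambda b'r)$ by steps shorter than $\eps s_m$. Two consecutive points $y_1,y_2$ of this chain satisfy
\[
u(y_1,r)>t\ge u(y_2,r).
\]
Take a cell $Q$ of generation $m$ with $d(z_Q,y_1)<\eps s_m$. Both $B(y_1,r)$ and $B(y_2,r)$ lie in $Q$. By \eqref{range}, either $t\in J_Q$ or $L_Q<t<U_Q$.

Let $p\in\Lambda Q^*$. By \eqref{eps}, $d(p,y_1)<(a-\eps)s_m$. Therefore
\[
B(p,\eps s_m)\subset B(y_1,ar)\subset\Omega_{n,t},
\]
that is, $D_{n,t}(p)\ge\eps s_m$. On the other hand,
\[
D_{n,t}(p)\le d(p,x)<as_m+\Lambda b'r\le Ks_m .
\]
Thus $Q\in\W_n(t)$, and the choice $p=z_Q$ gives $d(x,z_Q)<Ks_m$.
\end{proof}

\begin{lemm}\label{packing}
Let $t>0$ satisfy $\Psi(t)<\infty$. For every $k\in\Z$,
\begin{equation}\label{tail}
\sum_{Q\in\W_n(t),\ m(Q)\le k}\frac{\mu(Q)}{s_Q}\lesssim\Per\big(E_t,\{D_{n,t}\le Ks_k\}\big)+\sum_{Q:\,t\in J_Q,\ m(Q)\le k}\frac{\mu(Q)}{s_Q}.
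\end{equation}
In particular, $\sum_{Q\in\W_n(t)}\mu(Q)/s_Q\lesssim\Psi(t)$, uniformly in $n$.
\end{lemm}

\begin{proof}
Only the cells satisfying \eqref{attached} need attention. For such a cell, both $E_t$ and its complement occupy a fraction greater than $c_1$ of $Q^*$. So (c) gives
\[
\mu(Q)/s_Q\lesssim\Per(E_t,\Lambda Q^*).
\]
If $p\in\Lambda Q^*$, then $D_{n,t}(p)/K\le s_Q\le D_{n,t}(p)/\eps$, which leaves a bounded number of possible generations. Hence the balls $\Lambda Q^*$ in question have bounded overlap, although their sizes vary. Those with $m(Q)\le k$ lie in $\{D_{n,t}\le Ks_k\}$. Summing proves \eqref{tail}.
\end{proof}

\subsection{Proof of $\int_a^b\|DM^\alpha f\|(X)\dd\alpha\le C\|Df\|(X)$}
Let $n\in\Z$ and $t>0$. The least aperture from which a point sees an average greater than $t$ is
\[
A(x)=\inf\Big\{\frac{d(x,y)}r:\ r\ge s_n,\ u(y,r)>t\Big\}.
\]
This function is either identically infinite or $1/s_n$-Lipschitz, and $\{M_n^\alpha f>t\}=\{A<\alpha\}$ for all $\alpha>0$. Define
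\[
h_{n,t}(x)=\big|\{\alpha\in(a,b):M_n^\alpha f(x)>t\}\big|=\min\{b-a,(b-A(x))_+\}.
\]

\begin{lemm}\label{gradient}
At every point of $X$,
\[
\Lip h_{n,t}\le g_{n,t}:=2\sum_{Q\in\W_n(t)}\frac{\chi_{B(z_Q,Ks_Q)}}{s_Q}.
\]
\end{lemm}

\begin{proof}
If $A(x)\notin[a,b]$, then $h_{n,t}$ is constant near $x$. So let $a\le A(x)\le b$, which implies $x\notin\Omega_{n,t}$. Let $\mathcal F$ be the nonempty set of pairs $(y,r)$ with $r\ge s_n$, $u(y,r)>t$ and $d(x,y)<(b+1)r$. Let $r_*$ be the infimum of their radii.

If $d(x,x')<s_n/4$, then $A(x')\le b+\frac14$, whereas the pairs in the definition of $A$ that are not in $\mathcal F$ satisfy $d(x',y)/r\ge b+\frac34$. Near $x$, the infimum defining $A$ can thus be restricted to $\mathcal F$. This gives
\[
\Lip h_{n,t}(x)\le\Lip A(x)\le1/r_* .
\]
Choose $(y,r)\in\mathcal F$ with $r<2r_*$, and let $m$ be the generation of $r$. Then $1/r_*<2/s_m$. Lemma \ref{attach} provides a cell $Q\in\W_n(t)$ of generation $m$ with $x\in B(z_Q,Ks_Q)$.
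\end{proof}

We apply the coarea formula to $h_{n,t}$, and then Lemma \ref{gradient}, doubling and Lemma \ref{packing}. This gives
\begin{equation}\label{level}
\int_a^b\Per(\{M_n^\alpha f>t\})\dd\alpha=\|Dh_{n,t}\|(X)\le\int_Xg_{n,t}\dd\mu\lesssim\Psi(t).
\end{equation}
As $n\to-\infty$, the sets $\{M_n^\alpha f>t\}$ increase to $\{M^\alpha f>t\}$. By (a) and Fatou's lemma,
\[
\int_a^b\Per(\{M^\alpha f>t\})\dd\alpha\lesssim\Psi(t).
\]
Now integrate over $t>0$, and use (b) on the left and Lemma \ref{exceptional} on the right. This proves Theorem \ref{average}.\qed

\subsection{Proof of Theorem \ref{fixed}}
As in \cite{Bu}, the obstruction is a concentration of measure near spheres. We arrange for it to occur at the boundary of an optimal ball and at the boundary of its shadow at the same time.

Choose $\gamma_j\in[\frac12,j]$, $j\ge1$, so that every number in $[\frac12,\infty)$ is the limit of a subsequence. Put
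\[
R_j=8^jj!,\qquad S=\{0\}\cup\{R_j,\gamma_jR_j:\ j\ge1\},\qquad w(x)=\dist(x,S)^{-1/2},\qquad\dd\mu=w\dd x .
\]
Note that $w(x)\ge x^{-1/2}$, and that an interval $[x,2x]$ with $x>0$ contains at most two points of $S$. The constants below are absolute.

\begin{claim}\label{weight}
There is $C_0\ge1$ such that $\mu(I)\le C_0|I|^{1/2}$ for all bounded intervals $I\subset[0,\infty)$. Moreover, $([0,\infty),|\cdot|,\mu)$ is a geodesic PI space with $\Lambda=1$.
\end{claim}

\begin{proof}
Let $h=|I|$, and suppose first that $I\subset[x,2x]$. On $I$ we have
\[
w\le(2/x)^{1/2}+\sum_{p\in S\cap[x/2,3x]}|\cdot-p|^{-1/2}.
\]
The sum has at most six terms and $h\le x$, so $\mu(I)\le Ch^{1/2}$. Any other interval lies in $[0,2h]$, and we sum the previous bound over the intervals $[2^{-i}h,2^{1-i}h]$, $i\ge0$.

If $\dist(I,S)\le h$, then $\inf_Iw\ge(2h)^{-1/2}$. Otherwise $w$ varies on $I$ by a factor of at most $\sqrt2$. In both cases $\mu(I)\le C|I|\inf_Iw$. This implies that $\mu$ is doubling, and that
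\[
\fint_I|v-v_I|\dd\mu\le\int_I|v'|\dd x\le C|I|\fint_I|v'|\dd\mu .\qedhere
\]
\end{proof}

Fix $\alpha\ge0$ and put $\kappa=\max\{\alpha,\frac{1+\alpha}2\}$. For $R=R_j$, let
\[
\ell=\frac R{8C_0^4},\qquad f(x)=\min\{1,(2-x/\ell)_+\},\qquad m=\int f\dd\mu,\qquad\Gamma(x)=\mu([0,x]).
\]
Then $2\sqrt\ell\le m\le C_0\sqrt{2\ell}$ and $\|Df\|(X)\le C_0\ell^{-1/2}$.

\begin{claim}\label{formula}
If $\xi\in[R/2,2R]$, then $M^\alpha f(\kappa\xi)=m/\Gamma(\xi)$.
\end{claim}

\begin{proof}
Let $x=\kappa\xi$. The value $m/\Gamma(\xi)$ is approached by the balls $B(0,r)$ with $r\downarrow\xi$ if $\alpha\ge1$, and by the balls $B(r,r)$ with $r\downarrow\xi/2$ if $0<\alpha<1$. For $\alpha=0$ it is attained by $B(x,x)$.

Conversely, let $|x-y|\le\alpha r$. The ball $B(y,r)$ has endpoints $p=(y-r)_+$ and $q=y+r$. If $\alpha\ge1$, then $x\le\kappa q$. If $\alpha<1$, then
\[
x\le y+\alpha r=\kappa q+(1-\kappa)(y-r)\le\kappa(q+p).
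\]
In both cases $q\ge\xi-p$. We may assume $p<2\ell$, since otherwise $u(y,r)=0$. By Claim \ref{weight},
\[
\mu(B(y,r))\ge\Gamma(\xi-p)-\Gamma(p)\ge\Gamma(\xi)-2C_0\sqrt p .
\]
Since $f=1$ on $[0,p/2]$, we also have $0<\int_{B(y,r)}f\dd\mu\le m-\sqrt p$, unless $u(y,r)=0$. Our choice of $\ell$ gives $\Gamma(\xi)\ge\sqrt R\ge2C_0m$. Hence
\[
u(y,r)\le\frac m{\Gamma(\xi)}\cdot\frac{1-\sqrt p/m}{1-2C_0\sqrt p/\Gamma(\xi)}\le\frac m{\Gamma(\xi)} .\qedhere
\]
\end{proof}

By Claim \ref{formula}, $M^\alpha f$ is absolutely continuous on $V=(\kappa R/2,2\kappa R)$. There it satisfies
\[
|(M^\alpha f)'(x)|=\frac{m\,w(x/\kappa)}{\kappa\,\Gamma(x/\kappa)^2}\ge\frac{c\sqrt\ell}{\kappa R}\,w(x/\kappa).
\]
For each $N$ the weight $\min\{w,N\}$ is positive and continuous, so the variation with this weight is lower semicontinuous. Letting $N\to\infty$ gives $\|DM^\alpha f\|(X)\ge\int_V|(M^\alpha f)'|\,w\dd x$.

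Substitute $x=\kappa Rs$, and recall that $R$ and $\gamma_jR$ belong to $S$. Since $\ell/R$ is an absolute constant, we obtain
\[
\frac{\|DM^\alpha f\|(X)}{\|Df\|(X)}\ge c\int_{1/2}^2\frac{\dd s}{|s-1|^{1/2}\,|\kappa s-\gamma_j|^{1/2}} .
\]
Along a subsequence with $\gamma_j\to\kappa$, the integral tends to infinity by Fatou's lemma.\qed

\section{Proof of Theorems \ref{sobolev} and \ref{discrete}}

We return to a general PI space and to the notation of the proof of Theorem \ref{average}. That proof bounds the gradients of the truncated operators in $L^1$. To exclude a singular part in the limit, we must show that small scales contribute little. In view of \eqref{tail}, this depends on the perimeter of $E_t$ outside $\Omega_t$.

\subsection{Perimeter on the contact set}

\begin{lemm}\label{contact}
If $t>0$ and $\Psi(t)<\infty$, then $\Per(E_t,X\setminus\Omega_t)=0$.
\end{lemm}

\begin{proof}
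We may assume $\Omega_t\ne X$. Write $E=E_t$ and $D=D_t$, and let $S_m=\{4as_m\le D\le8as_m\}$. We first prove that
\begin{equation}\label{shell}
\lim_{m\to-\infty}\frac{\mu(E\cap S_m)}{s_m}=0 .
\end{equation}
The set $S_m$ is covered by the cells $Q$ of generation $m$ with $\dist(z_Q,S_m)<\eps s_m$. They satisfy $D(z_Q)<9as_m$ and $\Lambda Q^*\subset\{0<D<10as_m\}$. There are three possibilities for such a cell.
\begin{itemize}
\item If $t\in J_Q$, then $Q\in\W(t)$.
\item If $t<L_Q-\eta_Q$, then $u(z_Q,s_m)>t$ by \eqref{range}. Some $x\notin\Omega_t$ satisfies $d(x,z_Q)<9as_m<b's_m$. Lemma \ref{attach} gives a cell $Q'\in\W(t)$ of generation $m$ with $d(z_Q,z_{Q'})<(K+9a)s_m$. By doubling, $\mu(Q)\lesssim\mu(Q')$, and each $Q'$ arises from boundedly many $Q$.
\item If $t>L_Q$, then $\mu(Q^*\setminus E)>c_1\mu(Q^*)$. So $\mu(E\cap Q)\lesssim s_m\Per(E,\Lambda Q^*)$ by (c).
\end{itemize}
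Adding these bounds, we get
\[
\frac{\mu(E\cap S_m)}{s_m}\lesssim\sum_{Q\in\W(t),\ m(Q)=m}\frac{\mu(Q)}{s_Q}+\Per\big(E,\{0<D<10as_m\}\big).
\]
The first term tends to zero by Lemma \ref{packing}. So does the second, because the sets decrease to the empty set. This proves \eqref{shell}.

Let $\varphi_m=\min\{1,(D/(4as_m)-1)_+\}$. This function vanishes outside $\Omega_t$, and $\Lip\varphi_m\le\chi_{S_m}/(4as_m)$. By the differentiation theorem, almost every point of $E$ lies in the open set $\Omega_t$. Hence $\varphi_m\chi_E\to\chi_E$ in $L^1_\loc$ as $m\to-\infty$. From (a), (d) and \eqref{shell} we conclude that
\[
\Per(E)\le\liminf_{m\to-\infty}\|D(\varphi_m\chi_E)\|(X)\le\Per(E,\Omega_t).
\]
Since $\Per(E)<\infty$, the lemma follows.
\end{proof}

\subsection{Absolute continuity of $\M f$}
For integers $n\le0$ define
\[
v_n=\frac1{b-a}\int_a^bM_n^\alpha f\dd\alpha=\frac1{b-a}\int_0^\infty h_{n,t}\dd t,\qquad G_n=\frac1{b-a}\int_0^\infty g_{n,t}\dd t .
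\]
The functions $v_n$ increase to $\M f$ everywhere as $n\to-\infty$.

Doubling gives $M_n^bf(x)\lesssim\|f\|_1/\mu(B(x,s_n))$. So on a bounded set only a bounded range of $t$ contributes to $v_n$. Each $h_{n,t}$ is $1/s_n$-Lipschitz, and therefore $v_n$ is locally Lipschitz. Lemma \ref{gradient} and the reverse Fatou lemma give $\Lip v_n\le G_n$, so $G_n$ is an upper gradient of $v_n$. By \eqref{level} and Lemma \ref{exceptional},
\begin{equation}\label{Gbound}
\int_XG_n\dd\mu\lesssim\|Df\|(X).
\end{equation}

\begin{claim}\label{equi}
The sequence $(G_n)_{n\le0}$ is equi-integrable on every ball.
\end{claim}

\begin{proof}
For $k\in\Z$, split $G_n=G_n^{>k}+G_n^{\le k}$ according to the generation of the cells in $g_{n,t}$.

Chebyshev's inequality gives $U_Q\lesssim\|f\|_1/\mu(Q)$, and hence also $\eta_Q\lesssim\|f\|_1/\mu(Q)$. A cell belongs to $\W_n(t)$ only if $t\le U_Q+\eta_Q$. Therefore
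\[
G_n^{>k}(x)\lesssim\sum_{m>k}\frac{\|f\|_1}{s_m\,\mu(B(x,s_m))}\lesssim\frac{\|f\|_1}{s_k\,\mu(B(x,s_k))}.
\]
For fixed $k$, this is bounded on every ball, uniformly in $n$.

Let $\Phi_{n,k}(t)$ be the left-hand side of \eqref{tail}. Then
\[
\|G_n^{\le k}\|_1\lesssim\int_0^\infty\Phi_{n,k}(t)\dd t\qquad\text{and}\qquad\Phi_{n,k}\lesssim\Psi .
\]
Fix $t>0$ with $\Psi(t)<\infty$. As $n\to-\infty$, the open sets $\Omega_{n,t}$ increase to $\Omega_t$. Closed balls are compact, so $D_{n,t}$ increases to $D_t$. Thus the sets $\{D_{n,t}\le Ks_k\}$ decrease to $\{D_t\le Ks_k\}$. These in turn decrease to $X\setminus\Omega_t$ as $k\to-\infty$. By \eqref{tail} and Lemma \ref{contact},
\[
\lim_{k\to-\infty}\limsup_{n\to-\infty}\Phi_{n,k}(t)=0 .
\]
Since $\Psi$ is integrable, the reverse Fatou lemma and dominated convergence give
\[
\lim_{k\to-\infty}\limsup_{n\to-\infty}\|G_n^{\le k}\|_1=0 .
\]
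Consequently, on a given ball, all but finitely many $G_n$ are the sum of a uniformly bounded function and a function of arbitrarily small $L^1$ norm. The remaining ones are integrable. This proves the claim.
\end{proof}

By the Dunford--Pettis theorem and a diagonal argument, a subsequence of $(G_n)$ converges weakly in $L^1(B)$, for every ball $B$, to a Borel function $G\ge0$. By \eqref{Gbound}, $\|G\|_1\lesssim\|Df\|(X)$.

Mazur's lemma gives convex combinations of the tails of this subsequence that converge to $G$ in $L^1_\loc$. They are upper gradients of the same combinations of the $v_n$. The latter converge everywhere to $\M f$, which is locally integrable. By Fuglede's lemma, the upper gradient inequality passes to the limit on $1$-almost every curve; see \cite[Chapter 2]{BB}. So $G$ is a $1$-weak upper gradient of $\M f$, and Theorem \ref{sobolev} is proved.\qed

\subsection{Counterexample for the discrete maximal operator}\label{discsec}
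We recall the construction of \cite{KL}. For each rational $r>0$ one covers $X$ by balls $B(x_i,r)$ whose $6$-fold dilates have overlap at most $N$. One then takes a partition of unity by nonnegative $L/r$-Lipschitz functions $\varphi_i$, with $\varphi_i\ge\nu>0$ on $B(x_i,3r)$ and $\varphi_i=0$ outside $B(x_i,6r)$. These choices are \emph{admissible} if $N,L,\nu$ do not depend on $r$. The operator is
\[
M^*f=\sup_rf_r,\qquad f_r=\sum_i\varphi_i\,u(x_i,3r).
\]

On $\R$ we take $x_i=ir$, $i\in\Z$, and start from $\varphi_i(x)=\varphi(x/r-i)$, where $\varphi(s)=(6-|s|)_+/36$. Let $0\le f\le\chi_{[0,\infty)}$, and let $a_i$ be the mean of $\chi_{[0,\infty)}$ on $(i-3,i+3)$. The sequence $a_i-\frac12$ is odd, and nonnegative for $i>0$. For $x=sr\le0$ we therefore have
\begin{equation}\label{half}
f_r(x)-\tfrac12\le\sum_{i>0}\big(a_i-\tfrac12\big)\big(\varphi(s-i)-\varphi(s+i)\big)\le0 .
\end{equation}

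We now modify the partition at the radii $r=8^{-k}$, $k\ge1$. Fix a Lipschitz function $\psi:\R\to[0,\frac9{10}]$ supported in $[-2,-\frac12]$, with $\psi(-1)=\frac9{10}$. At these radii we replace $\varphi_i(x)$ by
\[
(1-\psi(x/r))\,\varphi_i(x)+\psi(x/r)\,\delta_{i,3},
\]
where $\delta_{i,3}$ is the Kronecker symbol. The new partitions are admissible, with $\nu=\frac1{120}$.

Let $f$ be the $j$-th function of the theorem, defined as follows. It vanishes outside $[0,2]$, equals $1$ on $[8^{-j},1]$, and is affine on the two remaining intervals. Its variation is $2$. Let $r=8^{-k}$ with $1\le k\le j$. Then $u(3r,3r)\ge\frac56$, and so $f_r(-r)\ge\frac34$. By continuity of $f_r$, we have $M^*f>\frac23$ near $-r$.

On the other hand, none of the partitions has been modified on $(-r/2,-r/4)$. There $M^*f\le\frac12$, by \eqref{half}. These $j$ oscillations take place on disjoint intervals, so $\|DM^*f\|(\R)\ge j/6$. This proves Theorem \ref{discrete}.\qed

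\section{Comments and remarks}

\subsection{Monotonicity in the aperture}
On the line with Lebesgue measure, the variation of $M^\alpha f$ is nonincreasing in $\alpha$ \cite{Ra}. On geodesic PI spaces this fails, even up to a constant. Indeed, suppose that for some $\beta>1$ the space of Theorem \ref{fixed} satisfied $\|DM^\beta f\|(X)\le C\|DM^\alpha f\|(X)$ for all $f\in BV(X)$ and all $\alpha\in(1,\beta)$. Integrating in $\alpha$ over a compact subinterval and applying Theorem \ref{average} would give the variation inequality for $M^\beta$, contrary to Theorem \ref{fixed}.

\subsection{Small apertures}
The hypothesis $a>\Lambda$ enters through \eqref{eps}, which places the ball $\Lambda Q^*$ well inside a shadow. The constant given by the proof tends to infinity as $a\downarrow\Lambda$. We do not know whether \eqref{main} holds on all geodesic PI spaces when $0\le a\le1$. Theorem \ref{fixed} does not decide this, since its test functions depend on the aperture.

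\subsection{Special partitions of unity}
Theorem \ref{discrete} shows that the defining properties of $M^*$ do not imply the endpoint inequality. It does not exclude that every PI space has some particular family of partitions of unity for which the inequality holds.

\end{document}
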